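# THE LEBESGUE DIFFERENTIATION THEOREM FOR GAUSSIAN MEASURES ON BANACH SPACES

Claude

*Autonomous unpublished manuscript*

Tišer [*Trans. Amer. Math. Soc.* **308** (1988) 655–666] proved the differentiation theorem for certain Gaussian measures on Hilbert space. We show that every separable Banach space, with its given norm, carries a Gaussian measure of full support for which the density theorem holds and averages over balls differentiate every function in $L^p$, $p>3/2$. For spaces with a 1-unconditional basis the range is $p>1$, and for our measures on $c_0$ this is best possible. The proof rests on a new dimension-free maximal inequality for convex bodies with a Gaussian weight.

**1. Introduction.** Let $\gamma$ be a Borel probability measure of full support on a real separable Banach space $X$. Write $B(x,r)$ for the closed ball and

$$A_rf(x)=\frac1{\gamma(B(x,r))}\int_{B(x,r)}f\,d\gamma. \tag{1.1}$$

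We say that the *differentiation theorem holds in* $L^p$ if, for every $f\in L^p(\gamma)$,

$$\lim_{r\to0}\frac1{\gamma(B(x,r))}\int_{B(x,r)}|f(y)-f(x)|\,d\gamma(y)=0\qquad\text{for almost every }x. \tag{1.2}$$

For indicator functions, (1.2) is the *density theorem*. In finite dimensions it holds for every $\gamma$ and every norm, by the Besicovitch covering theorem.

In Hilbert space, the Vitali covering theorem fails for every infinite-dimensional Gaussian measure [18]. Preiss [11] constructed a Gaussian measure for which the density theorem fails, and Preiss, Riss and Tišer [12] showed that it can fail uniformly. On the positive side, Preiss and Tišer [13] proved convergence in measure when the eigenvalues $c_n$ of the covariance satisfy $c_{n+1}/c_n\le q<1$. Tišer [17] proved almost everywhere convergence for all $p>1$ when $c_{n+1}/c_n\le n^{-\beta}$ with $\beta>5/2$, using dimension-free maximal inequalities for Euclidean balls. The recent preprint [19] relates the Hilbert space problem to dimension-free weak type estimates, and [20] studies the effect of renorming.

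This leaves the question of whether an arbitrary prescribed norm admits any Gaussian measure of full support satisfying the density theorem. We know of no earlier answer, and we give an affirmative one.

To see the difficulty, let $\gamma$ be the law of $\sum\sigma_i\xi_ie_i$, where the $\xi_i$ are independent standard normal variables and $\sigma_i$ decreases rapidly. Consider a ball whose radius is well between $\sigma_{n+1}$ and $\sigma_{n-1}$. On this ball $\gamma$ is almost uniform in the first $n-1$ coordinates, and the coordinates after the $n$th are almost unconstrained. The Gaussian weight in the $n$th coordinate cannot be ignored. Indeed $|\xi_n|$ is of order $\sqrt{\log n}$ infinitely often, and the weight can then concentrate the mass on a small cap of the ball. For a Hilbert norm, the sections orthogonal to $e_n$ are concentric Euclidean balls. For a general norm they are neither symmetric nor dilates of one body, so the known maximal theorems for convex bodies do not apply to them.

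In Section 2 we prove (1.2) for $p>3/2$ in every separable Banach space, and for $p>1$ when there is a 1-unconditional basis. Our condition on $\sigma_{n+1}/\sigma_n$ is polynomial, as in [17], and we follow Tišer's general plan of reducing to a dimension-free inequality. Section 3 proves the weighted inequality that is needed. In Section 4 we show that the theorem can fail for $p=1$, and that the polynomial condition cannot be replaced by geometric decay. We do not settle the range $1<p\le3/2$ for general $X$. For the measures considered here, we show that it is equivalent to a question of Stein [16] on maximal functions of convex bodies, listed as open in [8].

**2. Differentiation theorem for Gaussian series.** For a symmetric convex body $K\subset\mathbf R^n$, let

$$M_KG(x)=\sup_{r>0}|rK|^{-1}\int_{x+rK}|G(y)|\,dy .$$

Bourgain [3] and Carbery [5] have shown that

$$\|M_KG\|_p\le C_p\|G\|_p,\qquad\text{with $C_p$ independent of $n$ and $K$}, \tag{2.1}$$

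for $p>3/2$. Mirek, Niksiński, Szarek and Wróbel ([8], Theorem 1.1) have shown that (2.1) holds for all $p>1$ if $K$ is invariant under changes of sign of the coordinates. Stein's question is whether (2.1) holds for all $p>1$ and all symmetric $K$. Define

$$\beta_p(K)=\sup_{H>0}\|M_{K\cap\{|y_n|\le H\}}\|_{L^p\to L^p}.$$

2.1. *Assumptions and main result.* Let $X$ be infinite-dimensional, let $e_i\in X$ and $\sigma_i>0$, and let $\gamma$ be the law of $\sum_i\sigma_i\xi_ie_i$. Put $K_n=\{v\in\mathbf R^n:\|\sum_{i\le n}v_ie_i\|\le1\}$. We use the following conditions.

(A1) The $e_i$ are unit vectors with dense span, and have biorthogonal functionals $e_i^*$ with $\|e_i^*\|\le L<\infty$.

(A2) $\sigma_{n+1}\le n^{-6}\sigma_n$ for all $n\ge1$.

(A3) $\sup_n\beta_p(K_n)<\infty$ for every $p>1$.

Every infinite-dimensional separable Banach space contains a sequence satisfying (A1), by the theorem of Ovsepian and Pełczyński [10]. Any normalized Schauder basis will do. Condition (A2) holds for $\sigma_n=(n!)^{-6}$, and we have not tried to optimize the exponent. Under (A1) and (A2) the series converges absolutely almost surely and $\gamma$ has full support. By [8], condition (A3) holds if $(e_i)$ is 1-unconditional, that is, if $\|\sum\pm v_ie_i\|$ does not depend on the signs.

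THEOREM 1. *Assume* (A1) *and* (A2). *Then the differentiation theorem holds for $\gamma$ in $L^p$ for every $p>3/2$. If* (A3) *also holds, then it holds for every $p>1$.*

COROLLARY 1. *Every separable Banach space carries a Gaussian measure of full support for which the density theorem holds and* (1.2) *holds for all $f\in L^p$, $p>3/2$. If the space has a 1-unconditional basis, the measure can be chosen so that* (1.2) *holds for all $p>1$.*

2.2. *Reduction to a weighted maximal inequality.* Let $w(s)=e^{-s^2/2}$, let $\mu(dy)=w(y_n)\,dy$ on $\mathbf R^n$ with $n\ge2$, and define

$$M_{K,\mu}g(x)=\sup_{r>0}\frac1{\mu(x+rK)}\int_{x+rK}|g|\,d\mu .$$

The following theorem is proved in Section 3. It matters that only one coordinate is weighted. For the standard Gaussian measure on $\mathbf R^n$ the corresponding norm grows exponentially in $n$, even for Euclidean balls [6].

THEOREM 2. *Let $K\subset\mathbf R^n$ be a symmetric convex body.*

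(i) *For $3/2<p\le2$, the norm of $M_{K,\mu}$ on $L^p(\mu)$ is bounded by a constant depending only on $p$.*

(ii) *For $1<p<2$ there is $p_0\in(1,p)$, depending only on $p$, such that this norm is bounded in terms of $p$ and an upper bound for $\beta_{p_0}(K)$.*

PROOF OF THEOREM 1. We may assume $p\le2$. Write $y_i=e_i^*(y)$. Under $\gamma$ the $y_i$ are independent $N(0,\sigma_i^2)$ variables and $y=\sum y_ie_i$. Let $\pi_ny=(y_1,\dots,y_n)$, let $\gamma_n$ be its law, and let $R_n(y)=\sum_{i>n}|y_i|$. By (A1),

$$[-1/n,1/n]^n\subset K_n\subset[-L,L]^n. \tag{2.2}$$

Put $r_n=n^{-2}\sigma_n$ and $\varepsilon_n=n^{-4}\sigma_n$, and let $\kappa_n$ be the power of 2 in $(n^{-5}\sigma_n/2,\,n^{-5}\sigma_n]$. Let $\mathcal F_n$ be the $\sigma$-field generated by the inverse images under $\pi_n$ of the cubes of the grid $\kappa_n\mathbf Z^n$. These $\sigma$-fields increase.

For $0\le f\in L^p(\gamma)$, let $f_n=E(f|\mathcal F_n)$, $f_n^*=\max_{j\le n}f_j$ and $f^*=\sup_nf_n$. We also regard $f_n$ and $f_n^*$ as functions on $\mathbf R^n$. We shall show that

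$$\limsup_{r\to0}A_rf\le Cf^*\qquad\text{a.e.} \tag{2.3}$$

This suffices. For arbitrary $f\in L^p(\gamma)$ and bounded continuous $g$, (2.3) bounds the upper limit in (1.2) by $C|f-g|^*+|f-g|$. By Doob's inequality, the $L^p$ norm of this bound can be made arbitrarily small.

Since $\sigma_{n+j}\le n^{-6j}\sigma_n$, we have $R_n\le\varepsilon_n$ whenever $|\xi_{n+j}|\le2^{-j}n^{6j-4}$ for all $j\ge1$. Hence

$$\gamma(R_n>\varepsilon_n)\le2e^{-n^4/8},\qquad n\ge2. \tag{2.4}$$

By the Borel–Cantelli lemma, almost every $x$ satisfies, for all large $n$,

$$R_n(x)\le\varepsilon_n,\qquad\max_{i\le n}|x_i|/\sigma_i\le\sqrt n,\qquad\min_{i\le n}\operatorname{dist}(x_i,\kappa_n\mathbf Z)>2Lr_{n+1}. \tag{2.5}$$

For the last condition, note that $x_i$ has a unimodal density bounded by $1/\kappa_n$. The condition therefore fails with probability at most $8nLr_{n+1}/\kappa_n\le16Ln^{-2}$.

Fix such an $x$, and let $n$ be large and $r_n\le r\le r_{n-1}$. Put $u=\pi_nx$, $r^-=r-2\varepsilon_n$ and $r^+=r+3\varepsilon_n$. Then $r/2\le r^-\le r^+\le2r$ and $r^+/r^-\le1+1/n$. Since $R_n$ and $\pi_n$ are independent,

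$$\gamma(B(x,r))\ge\tfrac12\gamma_n(u+r^-K_n). \tag{2.6}$$

If $y\in B(x,r)$ and $R_n(y)\le\varepsilon_n$, then $\pi_ny\in u+(r+2\varepsilon_n)K_n$. Since $n\kappa_n\le\varepsilon_n$, the whole grid cube containing $\pi_ny$ lies in $u+r^+K_n$. Therefore, with $g_n=E(f\mathbf 1_{\{R_n>\varepsilon_n\}}|\pi_n)$,

$$\int_{B(x,r)}f\,d\gamma\le\int_{u+r^+K_n}f_n\,d\gamma_n+\int_{u+[-Lr,Lr]^n}g_n\,d\gamma_n. \tag{2.7}$$

To compare measures of concentric sets we use the inequality

$$w(a+\Lambda h)\le w(a+h)\exp\Big\{\frac{a^2(\Lambda-1)}{2(\Lambda+1)}\Big\},\qquad\Lambda\ge1, \tag{2.8}$$

obtained by maximizing the ratio over $h$.

Consider the last term in (2.7). Let $g_n^\#(u)$ be the supremum of the $\gamma_n$-averages of $g_n$ over cubes centered at $u$. Apply (2.8) in each coordinate with $\Lambda=2Ln$, and use (2.2), (2.5) and (2.6). This shows that the term contributes to $A_rf(x)$ at most

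$$Z_n'(x):=2(2Ln)^ne^{n^2/2}g_n^\#(\pi_nx).$$

The centered maximal operator of any measure on $\mathbf R$ has $L^p$ norm at most a constant $C_p$. Iterating over the coordinates, and then using Hölder's inequality and (2.4), we get

$$\|g_n^\#\|_p\le C_p^n\|g_n\|_p\le C_p^n(2e^{-n^4/8})^{1-1/p}\|f\|_p.$$

Hence $\sum\|Z_n'\|_p<\infty$, and $Z_n'\to0$ a.e.

For the other term, write $d\gamma_n=\varphi_n\,d\mu_n$, where $\mu_n(dv)=w(v_n/\sigma_n)\,dv$ and $\varphi_n$ is a constant multiple of $\prod_{i<n}w(v_i/\sigma_i)$. On $u+2r_{n-1}K_n$ we have $|v_i-u_i|\le2L(n-1)^{-2}\sigma_i$ for $i<n$. So by (2.5), $\varphi_n(v)/\varphi_n(u)\in[1/2,2]$ on this set when $n$ is large. Together with (2.8) for $\Lambda=r^+/r^-$, this gives

$$\gamma_n(u+r^+K_n)\le C\gamma_n(u+r^-K_n).$$

By the last condition in (2.5), with $n-2$ in place of $n$, the function $f_{n-2}^*$ is constant on $u+2r_{n-1}K_n$. As in Davis's decomposition of a martingale [7], we use the increments of the running maximum and write $f_n\le f^*_{n-2}+d_n$, where $d_n=f_n^*-f_{n-2}^*\ge0$. It follows that

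$$A_rf(x)\le Cf^*(x)+CZ_n(x)+Z_n'(x),\qquad Z_n=\big[\varphi_n^{-1/p}M_{K_n,\mu_n}(d_n\varphi_n^{1/p})\big]\circ\pi_n .$$

Theorem 2, after rescaling the last coordinate, gives $\int Z_n^p\,d\gamma\le C\int d_n^p\,d\gamma$ with $C$ independent of $n$. Since $\sum d_n^p\le(\sum d_n)^p\le(2f^*)^p$, we conclude that $\sum Z_n^p<\infty$ a.e. This proves (2.3). □

**3. Sections, slabs and the weighted maximal inequality.** In this section we prove Theorem 2. Constants do not depend on $n$ or $K$, except through $\beta_{p_0}(K)$ where stated. Points of $\mathbf R^n$ are written $x=(x',s)$, and $G_t=G(\cdot,t)$. All functions are taken to be nonnegative.

Let $K^t=\{y':(y',t)\in K\}$ and $Q(t)=|K^t|/|K^0|$. The function $Q$ is even and, by the Brunn–Minkowski inequality, log-concave. Dilate $K$ so that $\sup\{t:Q(t)\ge1/e\}=1$. Then

$$Q(t)\ge1/e\ \text{ for }|t|<1,\qquad Q(t)\le e^{-|t|}\ \text{ for }|t|>1,\qquad 2/e\le\textstyle\int Q\le3. \tag{3.1}$$

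Let $Y$ be uniform on $K$. A map $(y',t)\mapsto(Ay'+tv,t)$ with $A$ invertible changes neither $Q$ nor the operator norms under study. We may thus assume that $Y'$ has identity covariance and is uncorrelated with $Y_n$.

For $h/r$ in the interior of the support of $Q$, let $\nu_{h,r}$ be the uniform distribution on the section $rK^{h/r}$ of $rK$ at height $h$. Put $N_{h,r}F(x')=\int F(x'+y')\,\nu_{h,r}(dy')$. For other $(h,r)$, put $N_{h,r}=0$. Writing $h=t-s$ throughout, we have

$$\frac1{\mu(x+rK)}\int_{x+rK}g\,d\mu=\frac1{W_r(s)}\int Q(h/r)w(t)N_{h,r}g_t(x')\,dt,\qquad W_r(s)=\int Q(h/r)w(t)\,dt. \tag{3.2}$$

The same formula without the weight gives

$$\int Q(h/r)N_{h,r}G_t(x')\,dt\le3rM_KG(x). \tag{3.3}$$

3.1. *Removing the weight.* We split (3.2) at the scale $\ell(s)=1/(1+|s|)$, as is customary in Gaussian harmonic analysis since Muckenhoupt [9]. For $\theta,\delta>0$ define

$$T_{\theta,\delta}G(x)=\sup_{r>0}\int\ell(s)^{-1}e^{-\delta|h|/\ell(s)}\,Q(h/r)^\theta N_{h,r}G_t(x')\,dt. \tag{3.4}$$

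LEMMA 1. *Let $p>1$ and $0<\theta<1/p$. There are $C,\delta>0$, depending only on $p$ and $\theta$, such that with $G(y',t)=g(y',t)w(t)^{1/p}$,*

$$w(s)^{1/p}M_{K,\mu}g(x)\le CM_KG(x)+CT_{\theta,\delta}G(x).$$

PROOF. Write $\ell=\ell(s)$ and $Q=Q(h/r)$, and let $p'$ be the conjugate exponent. If $|v-s|\le\ell(s)$, then $|\log(w(v)/w(s))|\le3/2$. Hence by (3.1),

$$W_r(s)\ge c\,w(s)\min(r,\ell). \tag{3.5}$$

Consider the part of (3.2) in which both $r<\ell$ and $|h|<\ell$. By (3.5) and (3.3), it is at most $Cw(s)^{-1/p}M_KG(x)$.

Now suppose $\max(r,|h|)\ge\ell$. Let $u$ be the point of the segment joining $s$ and $t$ that is closest to 0. For every $\varepsilon>0$,

$$W_r(s)\ge c_\varepsilon Q^\varepsilon w(s)\ell,\qquad W_r(s)\ge c\,Q\,w(u)\ell. \tag{3.6}$$

The first bound follows from (3.5), because $r<\ell\le|h|$ implies $Q^\varepsilon\le e^{-\varepsilon\ell/r}\le r/(\varepsilon\ell)$. The second also follows from (3.5) if $|h|<\ell$, since then $r\ge\ell$. If $|h|\ge\ell$, integrate over a subinterval of the segment that has length $\ell$ and contains $u$. On it $Q((v-s)/r)\ge Q(h/r)$, and $w(v)\ge cw(u)$ because $\ell(s)\le\ell(u)$.

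Choose $b$ with $1/p'<b<1-\theta$, and then $\varepsilon$ with $b+\varepsilon(1-b)=1-\theta$. Raise the two bounds in (3.6) to the powers $1-b$ and $b$ and multiply. This yields

$$\frac{Q\,w(t)}{W_r(s)}\cdot\frac{w(s)^{1/p}}{w(t)^{1/p}}\le\frac{CQ^\theta}{\ell}\Big(\frac{w(t)}{w(u)}\Big)^{1/p'}\Big(\frac{w(s)}{w(u)}\Big)^{b-1/p'}.$$

Both ratios are at most 1 and both exponents are positive. Considering separately $st\ge0$ and $st<0$, we find

$$s^2+t^2-2u^2\ge\tfrac12|h|(|s|+|t|)\ge\tfrac14(|h||s|+h^2)\ge\tfrac14\big(|h|/\ell-\tfrac14\big).$$

The lemma follows with $\delta=\frac18\min(1/p',\,b-1/p')$. □

3.2. *Maximal functions of sections at a fixed height.* The following lemma is an abstract form of the arguments of Bourgain [2, 3] and Carbery [5]; see also [4]. We need it for families that are not dilates of one measure, so a proof is given in the Appendix.

LEMMA 2. *Let $\nu_\tau$, for $\tau$ in an interval $I$, be probability measures on $\mathbf R^d\times\mathbf R^k$, where $k\in\{0,1\}$. Suppose that $N_\tau G(x)=\int G(x+y)\,\nu_\tau(dy)$ is continuous in $\tau$ for locally integrable $G$, and that*

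$$|\hat\nu_\tau-\hat\nu_{\tau'}|\le C|\tau-\tau'|. \tag{3.7}$$

(i) *For $3/2<p\le2$ and every interval $J\subset I$ of length at most 1,*

$$\Big\|\sup_{\tau\in J}|N_\tau G|\Big\|_p\le C\|G\|_p. \tag{3.8}$$

(ii) *Suppose that* (3.8) *holds uniformly over such $J$ for some $p=p_0\in(1,2)$. Suppose also that, for some probability measure $\bar\nu$ on $\mathbf R^k$,*

$$|\hat\nu_\tau(\xi,\zeta)-\hat{\bar\nu}(\zeta)|\le Ce^\tau|\xi|,\qquad|\hat\nu_\tau(\xi,\zeta)|\le C/(e^\tau|\xi|). \tag{3.9}$$

*Then* (3.8) *holds with $J=I$ for $p_0<p\le2$.*

*The constants in the conclusions depend only on the exponents and on the constants in the hypotheses.*

The main observation is that the sections at a fixed height satisfy (3.7) when they are parametrized by

$$\tau_h(r)=\log\{rQ(h/r)\}.$$

This function is continuous and strictly increasing on the interval where $\nu_{h,r}$ is defined.

LEMMA 3. *For $r<r'$,*

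$$|\hat\nu_{h,r'}-\hat\nu_{h,r}|\le2\{\tau_h(r')-\tau_h(r)\}. \tag{3.10}$$

*If $r\ge|h|$, then*

$$|\hat\nu_{h,r}(\xi)-1|\le Cr|\xi|,\qquad|\hat\nu_{h,r}(\xi)|\le C/(r|\xi|). \tag{3.11}$$

PROOF. Fix a unit vector $\xi$. Let $\rho(v,t)$ be the density of $(\xi\cdot Y',Y_n)$, defined at every point by the volume of the corresponding section of $K$. It is even and log-concave. Under $\nu_{h,r}$, the variable $\xi\cdot y'$ has density

$$\rho_r(v)=\Big(\int Q\Big)\,e^{-\tau_h(r)}\rho(v/r,h/r).$$

An even log-concave function is nonincreasing along rays from the origin. Therefore $\rho_{r'}\ge e^{\tau_h(r)-\tau_h(r')}\rho_r$. This gives $\|\rho_{r'}-\rho_r\|_1\le2\{\tau_h(r')-\tau_h(r)\}$, which implies (3.10).

Let $S=\{\rho\ge\rho(0)/e\}$ and let $\|\cdot\|_S$ be its gauge. Then

$$e^{-1}\rho(0)\mathbf 1_S(z)\le\rho(z)\le\rho(0)e^{1-\|z\|_S}.$$

By (3.1) and our normalization, the covariance of $\rho$ lies between two absolute multiples of the identity. Integrating the last display against 1 and against squares of linear forms, we see that $\rho(0)|S|$ is of order 1. We also see that the uniform law on $S$ has variance of order 1 in every direction. By John's theorem, the planar set $S$ lies between two discs of absolute radii, and so $\rho(z)\le Ce^{-c|z|}$.

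If $r\ge|h|$, then $Q(h/r)\ge1/e$, and $\xi\cdot y'/r$ has a unimodal density bounded by $Ce^{-c|v|}$. Its first absolute moment and the total variation of its density are thus bounded. These two facts give (3.11). □

LEMMA 4. *For $3/2<p\le2$, $\theta>0$ and $h\ne0$,*

$$\Big\|\sup_{r>0}Q(h/r)^\theta N_{h,r}F\Big\|_p\le C_{p,\theta}\|F\|_p .$$

PROOF. Use $\tau=\tau_h(r)$ as the parameter. The sections $rK^{h/r}$ increase with $r$ and have continuous volume, so the continuity hypothesis of Lemma 2 holds. For $r\ge|h|$ we have $r/e\le e^\tau\le r$. Lemma 3 and both parts of Lemma 2, with $k=0$, therefore bound the supremum over these $r$.

For $r<|h|$, (3.1) gives

$$0\le\log|h|-\tau=\log(|h|/r)+\log(1/Q(h/r))\le2\log(1/Q(h/r)).$$

Thus $Q(h/r)\le e^{-j/2}$ when $\log|h|-\tau\in[j,j+1]$. Apply Lemma 2(i) on each of these intervals and sum the series $\sum_je^{-\theta j/2}$. □

PROOF OF THEOREM 2(i). Let $\phi(s,t)=\ell(s)^{-1}e^{-\delta|t-s|/\ell(s)}$. By Lemma 4 and Minkowski's inequality,

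$$\|T_{\theta,\delta}G(\cdot,s)\|_p\le C\int\phi(s,t)\|G_t\|_p\,dt .$$

We have $\int\phi(s,t)\,dt=2/\delta$. Also $\int\phi(s,t)\,ds\le C_\delta$. Indeed, $\ell(s)$ and $\ell(t)$ are comparable when $|t-s|\le(1+|t|)/2$, and otherwise $\phi(s,t)\le(1+|s|)e^{-\delta(1+|s|)/2}$. By Schur's test,

$$T_{\theta,\delta}\text{ is bounded on }L^p(\mathbf R^n)\text{ for }3/2<p\le2\text{ and all }\theta,\delta>0. \tag{3.12}$$

The conclusion now follows from Lemma 1 and (2.1). □

3.3. *Extension to all $p>1$.* A single section cannot in general be dominated by a symmetric body, but a union of sections can. For $H>0$ let

$$U_HG(x)=\sup_{r>0}\frac1{2H}\int_{-H}^HQ(h/r)N_{h,r}G_{s+h}(x')\,dh .$$

LEMMA 5. *For $1<p_0<p_1<2$, the norm of $U_H$ on $L^{p_1}(\mathbf R^n)$ is bounded in terms of $p_0$, $p_1$ and $\beta_{p_0}(K)$, uniformly in $H$.*

PROOF. By (3.3), the radii $r\le2H$ contribute at most $3M_KG$. For $r>2H$, put $\tau=\log r$. Let $\nu_\tau$ be the law of $(y',h)$, where $h$ is uniform on $[-H,H]$ and, given $h$, $y'$ has law $\nu_{h,r}$. Since $Q\le1$, it suffices to bound $\sup_\tau N_\tau G$.

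The function $\log Q$ is concave and takes values in $[-1,0]$ on $(-1,1)$. It therefore has Lipschitz constant at most 2 on $[-1/2,1/2]$. Hence Lemma 3 gives (3.7) and (3.9), with $k=1$ and $\bar\nu$ uniform on $[-H,H]$.

If $r_0\le r\le er_0$, then $\nu_\tau$ is supported in $rK'$, where $K'=K\cap\{|y_n|\le H/r_0\}$. Its density is at most $e/(2Hr^{n-1}|K^0|)$, while $|rK'|\le2eHr^{n-1}|K^0|$. Thus $N_\tau G\le e^2M_{K'}G$, which gives (3.8) for $p_0$. Now apply Lemma 2(ii). □

PROOF OF THEOREM 2(ii). Define $\alpha$ by $1/p=\alpha/p_1+(1-\alpha)/2$. As $p_1\downarrow1$, $\alpha$ tends to $2/p-1$, which is less than $1/p$. We can therefore fix $1<p_0<p_1<p$ and $\varepsilon,\theta>0$ with

$$\alpha+\varepsilon<\theta<1/p.$$

Take $\delta$ from Lemma 1.

We first show that $T_{1,\delta}$ is bounded on $L^{p_1}$. Suppose $2^j\le1+|s|<2^{j+1}$. Splitting the range of $|h|$ at the points $2^{k-j}$ gives

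$$T_{1,\delta}G(x)\le C\sum_{k\ge0}2^ke^{-\delta2^{k-1}}\,U_{2^{k-j}}(G\mathbf 1_{S_{j,k}})(x),$$

where $S_{j,k}=\{(y',t):2^j-2^k\le1+|t|\le2^{j+1}+2^k\}$. For fixed $k$, each point lies in at most $k+5$ of the sets $S_{j,k}$. Lemma 5 thus bounds the norm by $C\sum_k2^ke^{-\delta2^{k-1}}(k+5)^{1/p_1}$, which is finite.

For $m\ge0$, let $T^{(m)}$ be the operator (3.4) with $Q(h/r)^\theta$ replaced by the indicator of $\{e^{-m-1}<Q(h/r)\le e^{-m}\}$. Its norm on $L^{p_1}$ is at most $Ce^m$ by the preceding paragraph. Its norm on $L^2$ is at most $Ce^{\varepsilon m}$ by (3.12). By interpolation, its norm on $L^p$ is at most $Ce^{(\alpha+\varepsilon)m}$. Hence $T_{\theta,\delta}\le\sum_me^{-\theta m}T^{(m)}$ is bounded on $L^p$. So is $M_K$, by interpolation between $L^{p_0}$ and $L^\infty$. Lemma 1 completes the proof. □

**4. Sharpness and examples.** In a $c_0$-sum of finite-dimensional spaces, balls are products. This allows us to turn the failure of a dimension-free inequality into the failure of (1.2). The use of random translates goes back to Stein [14].

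THEOREM 3. *Let $p\ge1$. Let $X_1,X_2,\dots$ be finite-dimensional normed spaces whose unit balls have maximal operators with unbounded weak type $(p,p)$ norms. Let $X$ be their $c_0$-sum. Let $\gamma$ be a Gaussian measure of full support on $X$ under which the components are independent. Then there is $0\le f\in L^p(\gamma)$ with $\limsup_{r\to0}A_rf=\infty$ almost everywhere.*

PROOF. Fix $k\ge1$. By hypothesis there are an index $j$, a function $g\ge0$ on $X_j$, a compact set $F\subset X_j$ and $R<\infty$ with the following properties. First, $|F|\ge k2^k\int g^p>0$. Second, each point of $F$ is the center of a ball of radius at most $R$ on which the Lebesgue average of $g$ exceeds $k$.

Let $\gamma'$ be the marginal of $\gamma$ on $X_j$. Choose $\varepsilon\le1/(kR)$ so small that, for $y$ outside a set of $\gamma'$-measure $2^{-k}$, the density of $\gamma'$ varies by a factor of at most 2 on $B(y,\varepsilon R)$.

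Let $\Pi$ be a Poisson process on $X_j$ with intensity $k/|F|$, and let $G=\sup_{a\in\Pi}g(\cdot-a)$. For every $y$ we have $EG(y)^p\le2^{-k}$ and $P(y\notin\Pi+F)=e^{-k}$. Hence some realization satisfies

$$\int G(y/\varepsilon)^p\,d\gamma'(y)+\gamma'\{y:y/\varepsilon\notin\Pi+F\}\le2^{1-k}.$$

Let $f_k(x)=G(x^{(j)}/\varepsilon)$, where $x^{(j)}$ is the component of $x$ in $X_j$. Since both $\gamma$ and $B(x,r)$ are products, $A_rf_k(x)$ is a $\gamma'$-average over a ball in $X_j$. Outside a set of measure $3\cdot2^{-k}$, we therefore have $A_rf_k(x)\ge k/2$ for some $r\le1/k$. Take $f=\sup_kf_k$ and apply the Borel–Cantelli lemma. □

COROLLARY 2. *The following are equivalent.*

(a) *Conditions* (A1) *and* (A2) *imply the differentiation theorem in $L^p$ for every $p>1$, in every $X$.*

(b) *Inequality* (2.1) *holds for every $p>1$ and all symmetric convex bodies.*

PROOF. If (b) holds, then (A3) always holds, and Theorem 1 gives (a). Suppose (b) fails for some $p>1$. By the Marcinkiewicz theorem, the weak type $(q,q)$ norms are then unbounded for $1<q<p$. Apply Theorem 3 with exponent $q$. The concatenation of Auerbach bases of the $X_j$ satisfies (A1) with $L=1$, so (a) fails. □

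EXAMPLE 1. Let $X=c_0$ with its standard basis, and assume (A2). By Theorem 1, the differentiation theorem holds in $L^p$ for every $p>1$. Aldaz [1] has shown that the weak type $(1,1)$ norms for cubes are unbounded. Since $c_0$ is the $c_0$-sum of the spaces $\ell_\infty^j$, Theorem 3 shows that the differentiation theorem fails in $L^1$.

EXAMPLE 2. Suppose $2\le\sigma_n/\sigma_{n+1}=n^{o(1)}$, as is the case for $\sigma_n=2^{-n}$. We construct a space with a 1-unconditional basis in which the density theorem fails, even in measure. This contrasts with the Hilbert space result of [13], and shows that (A2) is sharp apart from its exponent. As in Preiss's example [11], the failure comes from many coordinates feeling the Gaussian weight at the same radius.

The space $X$ will be the $c_0$-sum of disjoint finite blocks of coordinates, each with the $\ell_1$ norm. Let $\varphi$ be the standard normal density and $\psi(h)=e^{-|h|}$. Define the probability density

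$$\tilde\varphi(\eta)=\varphi(\eta)\int\frac{\psi(\eta-a)\varphi(a)}{(\psi*\varphi)(a)}\,da .$$

Since $(\psi*\varphi)(a)\ge ce^{-|a|}$, dominated convergence gives $\tilde\varphi(\eta)/\varphi(\eta)\to0$ as $\eta\to\infty$. So there are a Borel set $S$ and a number $\alpha$ with $\int_S\varphi<\alpha<\int_S\tilde\varphi$.

For each $k\ge1$ take a large $n=n_k>4(n_{k-1}+k)$, and put $r=\sigma_n\log n$. For $n<i\le n+k$, form a block from $e_i$ and $d_i=\lfloor r/\sigma_i\rfloor$ previously unused vectors $e_j$ with $n/4<j\le n/2$. This is possible because $d_i=n^{o(1)}$ for fixed $k$. Vectors that are never used form blocks of size one.

Draw $x$ from $\gamma$, and then draw $y$ from $\gamma$ conditioned on $B(x,r)$. Different blocks of $(x,y)$ are independent. In the block of $e_i$, the other $d_i$ coordinates have $\sigma_j\ge2^{n/2}\sigma_n$. With probability tending to 1, their Gaussian density is therefore constant on the ball up to a factor $1+o(1)$. On this event the conditional density of $y_i/\sigma_i$ given $x$ is proportional to

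$$(1+o(1))\,\varphi(\eta)\,(1-\sigma_i|\eta-a|/r)_+^{d_i},\qquad a=x_i/\sigma_i .$$

Since $d_i\to\infty$ and $d_i\sigma_i/r\to1$, the density of $y_i/\sigma_i$ converges in $L^1$ to $\tilde\varphi$ as $n\to\infty$.

Let $F_k$ be the set of $y$ with $y_i/\sigma_i\in S$ for at least $\alpha k$ of the indices $n<i\le n+k$. If $n_k$ is large enough, Hoeffding's inequality gives

$$\gamma(F_k)\le e^{-ck},\qquad\int A_r\mathbf 1_{F_k^c}\,d\gamma\le e^{-ck},$$

with $c>0$ independent of $k$. For large $k_0$, the set $F=\bigcup_{k\ge k_0}F_k$ has measure less than 1. Yet $A_r\mathbf 1_F\to1$ almost everywhere along the radii $r=\sigma_{n_k}\log n_k$.

## APPENDIX

PROOF OF LEMMA 2. By monotone convergence we may take $J$ compact. Let $\tau_{i,l}$, $0\le l\le2^i$, divide $J$ into $2^i$ equal parts. Every continuous function $F$ on $J$ satisfies

$$\sup_J|F|\le|F(\tau_{0,0})|+\sum_{i\ge0}\Big(\sum_{l<2^i}|F(\tau_{i,l+1})-F(\tau_{i,l})|^p\Big)^{1/p}. \tag{A.1}$$

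The operator $N_{\tau_{i,l+1}}-N_{\tau_{i,l}}$ has norm at most 2 on $L^1$, and at most $C2^{-i}$ on $L^2$ by (3.7). Its norm on $L^p$ is thus at most $C2^{-2i/p'}$. The series $\sum_i2^{i(1/p-2/p')}$ converges for $p>3/2$, which proves (i).

For (ii), let $P_j$ be the heat operator with multiplier $\exp(-e^{2j}|\xi|^2)$, let $D_j=P_j-P_{j+1}$, and let $\bar N$ be the averaging operator of $\bar\nu$. Stein's maximal and Littlewood–Paley theorems for symmetric diffusion semigroups ([15], Chapters III and IV) give

$$\Big\|\sup_jP_j|G|\Big\|_p+\Big\|\Big(\sum_j|D_jG|^2\Big)^{1/2}\Big\|_p\le C_p\|G\|_p,\qquad1<p<\infty, \tag{A.2}$$

with $C_p$ independent of the dimension. Define

$$V_jG=\sup_{\tau\in I\cap[j,j+1]}|(N_\tau-\bar NP_j)G|,\qquad\mathcal W_lG=\sup_jV_jD_{j+l}G,$$

where an empty supremum is 0. Since $G=\sum_jD_jG$ in $L^2$,

$$\sup_{\tau\in I}|N_\tau G|\le\bar N\sup_jP_j|G|+\sum_{l\in\mathbf Z}\mathcal W_lG. \tag{A.3}$$

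Let $\omega(x)=\min(x,1/x)$. By (3.9), for $\tau\in[j,j+1]$ the multiplier of $N_\tau-\bar NP_j$ is at most $C\omega(e^j|\xi|)$ in absolute value. Combined with (3.7), this bounds the multipliers of the increments in (A.1) by $C2^{-3i/4}\omega(e^j|\xi|)^{1/4}$. Hence (A.1) with $p=2$ and Plancherel's theorem give

$$\|V_jG\|_2\le C\|\omega(e^j|\xi|)^{1/4}\hat G\|_2 .$$

The multiplier of $D_j$ is at most $C\omega(e^j|\xi|)$, and $\omega(x)\omega(e^lx)\le e^{-|l|}$. Summing squares over $j$, we obtain

$$\|\mathcal W_lG\|_2\le Ce^{-|l|/4}\|G\|_2. \tag{A.4}$$

With (A.2) and (A.3), this proves (ii) for $p=2$.

Suppose (ii) has been proved for some $p_1\in(p_0,2]$. The map $(G_j)\mapsto(V_jG_j)$ is bounded on $L^{p_1}(\ell^\infty)$, because $N_\tau$ and $\bar NP_j$ are positive. It is bounded on $L^{p_0}(\ell^{p_0})$ by hypothesis. After linearizing the suprema and interpolating, it is bounded on $L^{p_2}(\ell^2)$, where

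$$\frac1{p_2}=\frac12+\Big(1-\frac{p_0}2\Big)\frac1{p_1}.$$

By (A.2), $\mathcal W_l$ is then bounded on $L^{p_2}$ uniformly in $l$. Interpolating with (A.4) and summing in (A.3) proves (ii) for all $p\in(p_2,2]$. The map $1/p_1\mapsto1/p_2$ is an increasing contraction with fixed point $1/p_0$. Any given $p>p_0$ is therefore reached in a number of steps that depends only on $p$ and $p_0$. □

## REFERENCES

[1] ALDAZ, J. M. (2011). The weak type (1,1) bounds for the maximal function associated to cubes grow to infinity with the dimension. *Ann. of Math.* **173** 1013–1023.

[2] BOURGAIN, J. (1986). On high dimensional maximal functions associated to convex bodies. *Amer. J. Math.* **108** 1467–1476.

[3] BOURGAIN, J. (1986). On the $L^p$-bounds for maximal functions associated to convex bodies in $\mathbf R^n$. *Israel J. Math.* **54** 257–265.

[4] BOURGAIN, J., MIREK, M., STEIN, E. M. and WRÓBEL, B. (2018). On the Hardy–Littlewood maximal functions in high dimensions: Continuous and discrete perspective. arXiv:1812.00153.

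[5] CARBERY, A. (1986). An almost-orthogonality principle with applications to maximal functions associated to convex bodies. *Bull. Amer. Math. Soc.* **14** 269–273.

[6] CRIADO, A. and SJÖGREN, P. (2014). Bounds for maximal functions associated with rotational invariant measures in high dimensions. *J. Geom. Anal.* **24** 595–612.

[7] DAVIS, B. (1970). On the integrability of the martingale square function. *Israel J. Math.* **8** 187–190.

[8] MIREK, M., NIKSIŃSKI, J., SZAREK, T. Z. and WRÓBEL, B. (2026). Dimension-free bounds for Hardy–Littlewood maximal functions over unconditional convex bodies. arXiv:2612.25621.

[9] MUCKENHOUPT, B. (1969). Poisson integrals for Hermite and Laguerre expansions. *Trans. Amer. Math. Soc.* **139** 231–242.

[10] OVSEPIAN, R. I. and PEŁCZYŃSKI, A. (1975). On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$. *Studia Math.* **54** 149–159.

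[11] PREISS, D. (1981). Gaussian measures and the density theorem. *Comment. Math. Univ. Carolin.* **22** 181–193.

[12] PREISS, D., RISS, E. and TIŠER, J. (2021). A set of positive Gaussian measure with uniformly zero density everywhere. *J. Eur. Math. Soc.* **23** 2439–2466.

[13] PREISS, D. and TIŠER, J. (1982). Differentiation of measures on Hilbert spaces. In *Measure Theory, Oberwolfach 1981. Lecture Notes in Math.* **945** 194–207. Springer, Berlin.

[14] STEIN, E. M. (1961). On limits of sequences of operators. *Ann. of Math.* **74** 140–170.

[15] STEIN, E. M. (1970). *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory.* Princeton Univ. Press.

[16] STEIN, E. M. (1987). Problems in harmonic analysis related to curvature and oscillatory integrals. In *Proc. International Congress of Mathematicians (Berkeley, 1986)* 196–221. Amer. Math. Soc., Providence, RI.

[17] TIŠER, J. (1988). Differentiation theorem for Gaussian measures on Hilbert space. *Trans. Amer. Math. Soc.* **308** 655–666.

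[18] TIŠER, J. (2003). Vitali covering theorem in Hilbert space. *Trans. Amer. Math. Soc.* **355** 3277–3289.

[19] The Lebesgue differentiation theorem in infinite dimensions (2026). Preprint, arXiv:2612.15441.

[20] The Lebesgue differentiation theorem under renorming in infinite dimensions (2026). Preprint, arXiv:2612.20851.
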